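\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ortho}{O}
\newenvironment{myenumerate}
  {\begin{enumerate}[label=\upshape(\roman*)]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
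\numberwithin{equation}{section}

\begin{document}

\title[Polytopes transitive on $k$-faces but not on vertices]
{Polytopes that are transitive on $k$-faces\\ but not on vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"oring and Winter proved that every edge-transitive convex polytope of
dimension $d\ge4$ is vertex-transitive. We solve the corresponding problem for
faces of every dimension $k\ge1$: transitivity on $k$-faces implies transitivity
on vertices if and only if $k=1$ and $d\ge4$, or $k\le d-4$ and $d\ge9$. For
$k\le d-4$ there are exactly five exceptional polytopes, among them the Voronoi
cell of the $E_8$ lattice.

We also show that a polytope that is transitive on the faces of any one dimension
is transitive on its vertices or on its facets, which answers a question of
G\"oring and Winter. Finally, we classify the $k$-face-transitive polytopes for
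$3\le k\le d-4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$, $d\ge2$, be a convex polytope with the origin in its
interior, and let $\Aut(P)\subset\Ortho(\RR^d)$ be its group of orthogonal
symmetries. If the barycenter of the vertices is at the origin, this is the full
Euclidean symmetry group. For $0\le k\le d-1$ we call $P$ \emph{$k$-transitive}
if $\Aut(P)$ has a single orbit on the $k$-dimensional faces. For $k=0,1,d-1$ one
speaks of vertex-, edge- and facet-transitivity. The polar $P^\circ$ has the same
group, and it is $(d-1-k)$-transitive exactly when $P$ is $k$-transitive.

McMullen proved that a polytope that is $k$-transitive for all $k$ is regular
\cite[4C6]{mcmullen}, and Matteo classified the polytopes with two orbits of
flags \cite{matteo}. Much less is known when transitivity is assumed for a single
$k$; see Gr\"unbaum \cite[p.~413]{grunbaum} and Martini \cite{martini}. The main
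result of this kind is due to G\"oring and Winter \cite{GW}. They showed that an
edge-transitive polytope of dimension $d\ge4$ is vertex-transitive, although the
rhombus and the rhombic dodecahedron are counterexamples for $d=2$ and $d=3$.
Winter \cite{winter} studied edge-transitive polytopes further by spectral
methods and classified the distance-transitive ones.

We determine all pairs $(d,k)$ for which the theorem of G\"oring and Winter has
an analogue.

\begin{theorem}\label{res:main}
Let $1\le k\le d-1$. All $k$-transitive $d$-polytopes are vertex-transitive if
and only if
\begin{myenumerate}
\item $k=1$ and $d\ge4$, or
\item $k\le d-4$ and $d\ge9$.
\end{myenumerate}
\end{theorem}

The bound $d\ge9$ is caused by five polytopes. They are polars of the
Gosset--Elte polytopes of the reflection groups $E_6$, $E_7$ and $E_8$, whose
definition is recalled in Section~\ref{sec:GE}. The last one is the Voronoi cell
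of the $E_8$ lattice.

\begin{theorem}\label{res:exceptions}
For $k\le d-4$, the $d$-polytopes that are $k$-transitive but not
vertex-transitive are, up to similarity, exactly the following:
\[
\begin{array}{c|ccccc}
P & 2_{21}^\circ & 2_{31}^\circ & 3_{21}^\circ & 2_{41}^\circ & 4_{21}^\circ\\[0.5ex]
\hline
d & 6 & 7 & 7 & 8 & 8\\
k & 2 & 3 & 2,3 & 4 & 2,3,4
\end{array}
\]
\end{theorem}

G\"oring and Winter asked whether, for fixed $k\ge2$, there are $k$-transitive
polytopes of arbitrarily large dimension that are neither vertex- nor
facet-transitive \cite[Question~4.2]{GW}. There are none in any dimension.

\begin{theorem}\label{res:vertex_or_facet}
If $P$ is $k$-transitive for some $k$, then $P$ is vertex-transitive or
facet-transitive.
\end{theorem}

They also raised the problem of classifying the $k$-transitive polytopes. We
solve it for all $k$ except the three smallest and the three largest values.

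\begin{theorem}\label{res:classification}
For $3\le k\le d-4$, the $k$-transitive $d$-polytopes are, up to similarity,
exactly the following:
\begin{myenumerate}
\item the regular simplex, the cube and the regular cross-polytope,
\item $2_{31}$, $3_{21}$ and their polars, for $d=7$ and $k=3$,
\item $4_{21}$ and its polar, for $d=8$ and $k\in\{3,4\}$,
\item $2_{41}$ for $d=8$ and $k=3$, and its polar for $d=8$ and $k=4$.
\end{myenumerate}
\end{theorem}

Thus for $d\ge9$, transitivity in a single dimension $k\in\{3,\dots,d-4\}$
already gives the conclusion of McMullen's theorem.

As in \cite{GW}, we work with the distances of faces from the origin rather than
with the group. Since all $k$-faces have the same distance, the dihedral angle of
a $(k+1)$-face at a $(k-1)$-face is a monotone function of the distances of these
two faces. Comparing the extreme cases produces an acute simplex among the faces
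of $P$ or of $P^\circ$. For $k=1$ this corresponds to the observation in
\cite{GW} that the vertices nearest to the origin are simple, with obtuse face
angles. We do not use the results of \cite{GW}, so we also obtain a new proof of
their theorem on edge-transitivity.

\subsection{Overview}

In Section~\ref{sec:transitive} we find the acute simplex and deduce
Theorem~\ref{res:vertex_or_facet}. We then reduce the other three theorems to a
statement about $k$-transitive polytopes that have an acute simplex as a
$(k+1)$-face.

Section~\ref{sec:acute} proves this statement. The main estimate says that a
$(k+1)$-face that is not a simplex has a very obtuse dihedral angle. It leaves so
little room around a $(k-1)$-face that, with one harmless exception, the acute
simplex is regular. We then reconstruct $P$ from the neighborhood of a
cross-polytope face. The count of simplices and cross-polytopes around a face in
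this last step is in the tradition of the work of Gosset \cite{gosset} and of
Blind and Blind \cite{blind} on semiregular polytopes. Some elementary facts are
collected in the appendix.

\section{$k$-transitive polytopes}\label{sec:transitive}

In this section $P$ is $k$-transitive with $1\le k\le d-2$. The letters $R$, $F$,
$C$ and $D$ always denote faces of dimension $k-1$, $k$, $k+1$ and $k+2$,
respectively. We often use that every $R$ is mapped into any given $F$ by some
symmetry, and that every $C$ is mapped by some symmetry to a face containing $F$.

\subsection{General observations}

For a face $\sigma$ let $c(\sigma)$ be the orthogonal projection of the origin
onto $\aff(\sigma)$, and let $h(\sigma):=\|c(\sigma)\|$ be its \emph{height}. All
$k$-faces have the same height $h$. For $R\subset F\subset C$ set
\begin{align*}
r_R&:=\|c(F)-c(R)\|=\sqrt{h(R)^2-h^2},\\
\rho_C&:=\|c(C)-c(F)\|=\sqrt{h^2-h(C)^2}.
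\end{align*}
These numbers do not depend on $F$. Let $\theta(R,C)$ denote the dihedral angle
of $C$ at $R$.

\begin{proposition}\label{res:angles}
For all faces $R\subset F\subset C$ the following hold.
\begin{myenumerate}
\item $c(F)\in\relint(F)$.
\item $c(C)\in\relint(C)$. In particular, $C$ has an in-sphere of radius $\rho_C$
that touches each facet $F$ at $c(F)$.
\item $\tan\bigl(\theta(R,C)/2\bigr)=\rho_C/r_R$. Equivalently,
\[
\cos\theta(R,C)=\frac{r_R^2-\rho_C^2}{r_R^2+\rho_C^2}.
\]
\end{myenumerate}
\end{proposition}

\begin{proof}
Let $p$ be the point of $F$ nearest to the origin, and suppose that it lies in
the relative interior of a face $\sigma\subsetneq F$. All $k$-faces have the same
distance from the origin, so $p$ is also the nearest point of every other
$k$-face that contains $\sigma$. Hence $\ip{p}{x-p}\ge0$ for all $x$ in these
faces. As $\dim\sigma<k$, they generate the tangent cone of $P$ at $p$, and so
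the inequality holds for all $x\in P$. It fails for $x=0$. Therefore
$p\in\relint(F)$, which gives $p=c(F)$ and proves (i).

By (i), every facet $F$ of $C$ has distance $\rho_C$ from $c(C)$, attained at
$c(F)$, and these points are distinct. If $c(C)$ were not in $\relint(C)$, all of
them would be nearest points of $C$ to $c(C)$. Nearest points in a convex set are
unique, so (ii) follows.

By (ii), the segment from $c(R)$ to $c(C)$ bisects the dihedral angle. Now read
off (iii) from the triangle $\conv\{c(R),c(F),c(C)\}$, which has a right angle at
$c(F)$.
\end{proof}

We write $\sigma^*$ for the face of $P^\circ$ that is dual to $\sigma$. Note that
$h(\sigma^*)=1/h(\sigma)$.

\begin{corollary}\label{res:count}
The number of $k$-faces containing $R$ depends only on $h(R)$.
\end{corollary}

\begin{proof}
The pyramids with apex $c(C)$ over the facets of $C$ tile $C$. They are
congruent, and their solid angle at the apex is determined by $\rho_C$. So the
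number of facets of $C$ depends only on $h(C)$. Apply this to the face $R^*$ of
$P^\circ$.
\end{proof}

\subsection{Links}

For fixed $R$, the inner unit normal of $R$ in a $k$-face $F\supset R$ is
$u_F:=(c(F)-c(R))/r_R$. It satisfies
\begin{equation}\label{eq:hyperplane}
\ip{u_F}{c(R)}=-r_R<0.
\end{equation}

\begin{definition}
The \emph{link} of $R$ is the polytope $L_R:=\conv\{u_F\mid F\supset R\}$.
\end{definition}

The $u_F$ span the extreme rays of the cone that arises by projecting the tangent
cone of $P$ at $R$ along $R$. By \eqref{eq:hyperplane}, $L_R$ is a cross-section
of this cone. It is therefore an inscribed polytope of dimension $d-k$, and its
$i$-faces correspond to the $(k+i)$-faces of $P$ that contain $R$. The edge
belonging to $C$ joins two unit vectors at angle $\theta(R,C)$. The 2-face
belonging to $D$ projects radially to a convex spherical polygon, which we call
the \emph{polygon of $D$ at $R$}. Its sides have the lengths $\theta(R,C)$ with
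$R\subset C\subset D$, and its angles are dihedral angles of $D$.

\subsection{Acute faces}

A polytope is \emph{acute} if all its dihedral angles are smaller than $\pi/2$.
We use the classical theorem of Coxeter \cite{coxeter1934} that \emph{every acute
polytope is a simplex}.

\begin{proposition}\label{res:dichotomy}
Some $(k+1)$-face of $P$, or some $(d-k)$-face of $P^\circ$, is an acute simplex.
\end{proposition}

\begin{proof}
Choose $R$ with $r_R$ minimal and $C$ with $\rho_C$ minimal. If $\rho_C<r_R$,
then $C$ is acute by Proposition~\ref{res:angles}~(iii).

Otherwise $\theta(R,C')\ge\pi/2$ for all $C'\supset R$, so adjacent vertices of
$L_R$ have non-positive inner product. We show that $R^*$ is acute. Its facets
are the faces $F^*$ with $F\supset R$. Each $x\in R^*$ satisfies
$\ip{x}{c(R)}=1$ and $\ip{x}{c(F)}\le1$, with equality exactly on $F^*$. So we
obtain an outer normal of $F^*$ in $R^*$ by projecting $u_F$ onto
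$\Span(R)^\perp$. This projection is $u_F-z$, where
$z:=-r_R\,c(R)/h(R)^2\ne0$ by \eqref{eq:hyperplane}. For adjacent facets we get
\[
\ip{u_F-z}{u_{F'}-z}=\ip{u_F}{u_{F'}}-\|z\|^2<0.\qedhere
\]
\end{proof}

The next statement is a simple relative of Edmonds' theorem that a simplex with
congruent facets is vertex-transitive \cite{edmonds}.

\begin{proposition}\label{res:simplex}
If some $(k+1)$-face of $P$ is a simplex, then $P$ is vertex-transitive. If some
link $L_R$ is a simplex, then $P$ is facet-transitive.
\end{proposition}

\begin{proof}
Let $C$ be a simplex and let $V$ be an orbit of vertices of $P$. All $k$-faces
contain the same number of vertices from $V$, and this number is positive. Each
facet of $C$ omits a single vertex of $C$. Hence all vertices of $C$ lie in $V$.
This holds for every orbit, so there is only one. The second claim is the first
one applied to the face $R^*$ of $P^\circ$.
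\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:vertex_or_facet}]
There is nothing to prove for $k\in\{0,d-1\}$. Otherwise,
Propositions~\ref{res:dichotomy} and \ref{res:simplex} show that $P$ or $P^\circ$
is vertex-transitive.
\end{proof}

\subsection{The Gosset--Elte polytopes}\label{sec:GE}

Consider the Coxeter diagram that consists of a central node and three legs with
$a\ge0$, $b\ge2$ and $1$ further nodes. It belongs to a finite reflection group
$W$ of rank $d=a+b+2$ if $a\le1$ or $(a,b)\in\{(2,2),(2,3),(2,4),(3,2),(4,2)\}$.
Mark the end node of the first leg, or the central node if $a=0$. The polytope
$a_{b1}$ is the convex hull of the $W$-orbit of a non-zero point that lies on the
mirrors of all unmarked nodes. For example, $1_{b1}$ is the demicube. We call
\[
2_{21},\quad 2_{31},\quad 2_{41},\quad 3_{21},\quad 4_{21}
\]
the \emph{exceptional} polytopes.

The faces are given by Wythoff's construction
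\cite[\S\S11.6--11.8]{coxeter1973}. For $i\ge1$, the $W$-orbits of $i$-faces
correspond to the connected subdiagrams with $i$ nodes that contain the marked
node, and inclusions between faces correspond to inclusions between subdiagrams.
We name a face after the leg lengths of its subdiagram. Faces whose subdiagram is
a path starting at the marked node are regular simplices, and $a_{11}$ is a
regular cross-polytope of dimension $a+3$.

\begin{observation}\label{res:GE}
The polytope $a_{b1}$ has the following properties.
\begin{myenumerate}
\item It is $i$-transitive if and only if $i\le a+1$. Hence its polar is
$k$-transitive if and only if $k\ge b$.

Indeed, for $i\le a+1$ there is only one orbit. For $i=a+2$ there are the types
$a_{10}$ and $a_{01}$, and only the first lies in a simplex of dimension $a+3$.
For $a+3\le i\le d-1$ there are both simplices and other faces.

\item Its faces of dimension at most $a+2$ are regular simplices. Every vertex
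lies in a face $a_{11}$, and every face that is not a simplex contains one.

\item Call two faces $a_{11}$ \emph{neighbors} if they share a facet and lie in a
common $(a+4)$-face. Then any two faces $a_{11}$ are joined by a chain of
neighbors.

Indeed, the standard face $a_{11}$ is preserved by all generators of $W$ except
the second one on the second leg. That generator preserves the standard faces
$a_{01}$ and $a_{21}$, so it maps $a_{11}$ to a neighbor.
\end{myenumerate}
\end{observation}

\subsection{Proofs of the main results}

The following theorem is proved in Section~\ref{sec:acute}.

\begin{theorem}\label{res:structure}
Let $P$ be $k$-transitive, and let one of its $(k+1)$-faces be an acute simplex.
\begin{myenumerate}
\item If $k=d-2\ge2$, then $P$ is facet-transitive.
\item If $3\le k\le d-3$, then $P$ is a regular simplex, a regular cross-polytope
or an exceptional polytope, or else $k=d-3$ and some link $L_R$ is a tetrahedron.
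\end{myenumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{res:exceptions} and of the ``if'' part of
Theorem~\ref{res:main}]
Let $P$ be $k$-transitive but not vertex-transitive, where $k=1$ and $d\ge4$, or
$2\le k\le d-4$. Put $j:=d-1-k$. Then $P^\circ$ is $j$-transitive but not
facet-transitive. By Propositions~\ref{res:dichotomy} and \ref{res:simplex}, it
has an acute simplex as a $(j+1)$-face, and none of its links is a simplex.

If $k=1$, this contradicts Theorem~\ref{res:structure}~(i). Otherwise
$3\le j\le d-3$, and $P^\circ$ is exceptional by
Theorem~\ref{res:structure}~(ii). In particular, $d\le8$. The values of $k$ in
the table are given by Observation~\ref{res:GE}~(i), which also shows that the
five polars are not vertex-transitive.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{res:main}]
For $d=2$ take a rhombus that is not a square. For $d=3$ take the rhombic
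dodecahedron, which is edge- and facet-transitive. By
Observation~\ref{res:GE}~(i), the polar of $(d-4)_{21}$ is a counterexample for
$4\le d\le8$ and all $k\ge2$. The polar of the demicube is a counterexample for
$d\ge5$ and all $k\ge d-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:classification}]
The range $3\le k\le d-4$ is invariant under $k\mapsto d-1-k$. By
Proposition~\ref{res:dichotomy} and Theorem~\ref{res:structure}~(ii), $P$ or
$P^\circ$ is a regular simplex, a regular cross-polytope or exceptional. Now
apply Observation~\ref{res:GE}~(i).
\end{proof}

\section{Polytopes with an acute simplex face}\label{sec:acute}

From now on $P$ is $k$-transitive with $2\le k\le d-2$, and $C_0$ is a
$(k+1)$-face that is an acute simplex. So all $k$-faces are simplices, and $P$ is
vertex-transitive.

\subsection{General observations}

Set
\[
\rho_0:=\rho_{C_0},\qquad r:=\min_R r_R,\qquad
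\gamma(R):=\frac{r_R^2-\rho_0^2}{r_R^2+\rho_0^2}.
\]
Each $\gamma(R)$ is the cosine of a dihedral angle of $C_0$. Hence $\gamma(R)>0$
and $\rho_0<r$.

\begin{definition}
A $(k+1)$-face is \emph{small} if it is a simplex, and \emph{large} otherwise. A
$(k-1)$-face $R$ is \emph{tight} if $r_R=r$.
\end{definition}

Every $k$-face lies in a small face and contains a tight face.

\begin{proposition}\label{res:small}
Small faces have $\rho_C=\rho_0$, and large faces have $\rho_C>\rho_0$. Every
$k$-face $F$ satisfies
\begin{equation}\label{eq:sum}
\sum_{R\subset F}\gamma(R)=1.
\end{equation}
In particular, $\gamma(R)\le1/(k+1)$ if $R$ is tight.
\end{proposition}

\begin{proof}
The facets of a small face $C$ have equal volume, so their outer unit normals sum
to zero. Taking the inner product with the normal of a facet $F$ gives
$\sum_{R\subset F}\cos\theta(R,C)=1$. By Proposition~\ref{res:angles}~(iii) and
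$k$-transitivity, the left side is a function of $\rho_C$ alone, and it is
strictly decreasing. This proves $\rho_C=\rho_0$ and \eqref{eq:sum}. Any face
with $\rho_C\le\rho_0$ is acute, hence small. Finally, \eqref{eq:sum} has $k+1$
terms, and tight faces give the smallest ones.
\end{proof}

\subsection{Large faces}

The following estimate is the main tool of this section. Equality holds in it for
regular cross-polytopes.

\begin{proposition}\label{res:large}
Every large face $C$ satisfies $\rho_C^2\ge kr^2$. Equivalently,
\[
\cos\theta(R,C)\le-\frac{k-1}{k+1}\qquad\text{for tight }R\subset C.
\]
\end{proposition}

\begin{proof}
Scale $P$ so that $\rho_0=1$, and put $y:=\rho_C^{-2}$ and $M:=\max_R\gamma(R)$.
Let $C^\diamond$ be the convex hull of the outer unit normals of the facets of
$C$. Up to scale, this is the polar of $C$ with respect to its incenter. So
$C^\diamond$ is a simple inscribed polytope of dimension $k+1$, and it is not a
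simplex.

\emph{Step 1: the angles of $C^\diamond$.}
Let $F$ be a facet of $C$ with outer unit normal $n$. For a vertex $v$ of $F$,
let $R_v$ be the opposite facet of $F$ and let $\nu_v$ be its outer unit normal
in $F$. Write
\[
\theta_v:=\theta(R_v,C),\qquad\gamma_v:=\gamma(R_v),\qquad p_v:=\nu_v/r_{R_v}.
\]
The other facet of $C$ at $R_v$ has the normal
$\sin(\theta_v)\nu_v-\cos(\theta_v)n$. So the edges of $C^\diamond$ at $n$ have
the unit directions
\begin{equation}\label{eq:edge}
e_v=\sin(\theta_v/2)\,\nu_v-\cos(\theta_v/2)\,n .
\end{equation}
By Proposition~\ref{res:angles}~(iii), $e_v$ is a positive multiple of
$p_v-n/\rho_C$. Hence $e_v$ and $e_w$ form an acute angle if and only if
$y>-\ip{p_v}{p_w}$.

The vectors $p_v$ depend only on $F$, so we can compute them in a small face
containing $F$. Let $n'$ and $n'_v$ be its outer unit normals at $F$ and at the
facet opposite to $v$. The same formula for the normals, together with
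$\rho_0=1$, gives $(1+\gamma_v)p_v=n_v'+\gamma_vn'$. For $v\ne w$ put
$\gamma_{vw}:=-\ip{n_v'}{n_w'}\in(0,M]$. Then
\begin{equation}\label{eq:gram}
\|p_v\|^2=\frac{1-\gamma_v}{1+\gamma_v},\qquad
-\ip{p_v}{p_w}=\frac{\gamma_{vw}+\gamma_v\gamma_w}{(1+\gamma_v)(1+\gamma_w)}
\le\max\{M,\tfrac13\}.
\end{equation}
For the inequality, note that the fraction is the mediant of $\gamma_{vw}/1$ and
$\gamma_v\gamma_w/(\gamma_v+\gamma_w+\gamma_v\gamma_w)$.

\emph{Step 2: no 2-face of $C^\diamond$ is a triangle.}
A triangle corresponds to a $(k-2)$-face of $C$ that lies in exactly three facets
of $C$. These three are facets of a $(k+1)$-simplex $K$. Let $R$ be the
intersection of two of them. Apply the volume formula \eqref{eq:volume} to $K$
and to a small face containing $R$. All small faces have the same volume, because
they have congruent facets and the same inradius. We obtain
\[
\frac{\vol K}{\vol C_0}
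=\frac{\sin\theta(R,C)}{\sqrt{1-\gamma(R)^2}}
=\rho_C\,\frac{r_R^2+1}{r_R^2+\rho_C^2}.
\]
As $\rho_C>1$, the right side is strictly increasing in $r_R$. So all three
choices of $R$ have the same $r_R$, and the triangle is equilateral.

At one of its vertices we thus find two edge directions $e_v,e_w$ at angle
$\pi/3$ with $\gamma_v=\gamma_w=:\gamma$. This means
$y+\ip{p_v}{p_w}=\frac12(\|p_v\|^2+y)$. By \eqref{eq:gram},
\[
y=\|p_v\|^2-2\ip{p_v}{p_w}
=\frac{1+\gamma^2+2\gamma_{vw}}{(1+\gamma)^2}
>\frac{1+\gamma^2}{(1+\gamma)^2}\ge\max\{\tfrac12,\,1-2\gamma\}.
\]
The value $M$ occurs in the sum \eqref{eq:sum}, and $\gamma$ occurs twice. So if
$M>1/2$, then $M\le1-2\gamma$. In either case $y>\max\{M,1/3\}$. By Step~1, all
angles of all 2-faces of $C^\diamond$ are acute, so all 2-faces are triangles.
But a simple polytope with this property is a simplex, a contradiction.

\emph{Step 3: averaging.}
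By Step~2 and Proposition~\ref{res:cyclic}, the cosines of the interior angles of
each 2-face of $C^\diamond$ have a non-positive sum. Since $C^\diamond$ is
simple, any two edges at a vertex span a 2-face. Summing over all 2-faces, we
find a facet $F$ with $\sum_{v\ne w}\ip{e_v}{e_w}\le0$, that is,
$\|\sum_ve_v\|^2\le k+1$. On the other hand, \eqref{eq:edge} gives
\[
\Bigl\|\sum_ve_v\Bigr\|\ge-\sum_v\ip{e_v}{n}=\sum_v\cos(\theta_v/2)
\ge(k+1)\frac{r}{\sqrt{r^2+\rho_C^2}}.
\]
Together these yield $\rho_C^2\ge kr^2$.
\end{proof}

\subsection{The case $k=d-2$}

Here the $(k+1)$-faces are the facets of $P$. Suppose that one of them is large.
Then every $k$-face lies in one small and one large facet. So small and large
facets alternate around a tight face $R$, and there are at least two of each
kind. By Propositions~\ref{res:small} and \ref{res:large} and $k\ge2$, their
dihedral angles at $R$ are at least $\arccos\frac1{k+1}$ and
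$\pi-\arccos\frac1{k+1}$, respectively. These angles sum to at least $2\pi$,
which is impossible.

Hence all facets are small. Let $C$ and $C'$ be facets that meet in $F$. The
inner normals of $F$ in $C$ and in $C'$ both form the angle $\arccos(\rho_0/h)$
with $-c(F)$, so the reflection in the hyperplane $\Span(F)$ exchanges them. The
simplices $C$ and $C'$ have the same dihedral angles along $F$, so the reflection
also exchanges $C$ and $C'$. By Proposition~\ref{res:mirror}, $P$ is
facet-transitive. This proves Theorem~\ref{res:structure}~(i).

\subsection{The graph of small faces}

For the rest of the section assume $3\le k\le d-3$. Then all links have dimension
at least three.

\begin{definition}
For a tight face $R$, let $\Gamma_R$ be the graph on the vertices of $L_R$ that
consists of the edges belonging to small faces.
\end{definition}

The graph $\Gamma_R$ is $m$-regular, where $m\ge1$ is the number of small faces
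that contain a given $k$-face. By Corollary~\ref{res:count}, its number $N\ge4$
of vertices does not depend on $R$. The edges of $\Gamma_R$ are the shortest
edges of $L_R$.

\begin{proposition}\label{res:graph}
Two vertices of $\Gamma_R$ have inner product at most $1/4$ if they are adjacent
in $\Gamma_R$, and at most $-1/2$ if they are not. No three vertices of
$\Gamma_R$ are pairwise non-adjacent.
\end{proposition}

\begin{proof}
Adjacent vertices have inner product $\gamma(R)\le1/4$. For the other edges of
$L_R$ use Proposition~\ref{res:large}. If $u,u'$ do not form an edge of $L_R$,
then $2-2\ip{u}{u'}\ge2(2-2\gamma(R))$ by Proposition~\ref{res:ball}~(ii), and so
$\ip{u}{u'}\le-1/2$. Three pairwise non-adjacent vertices would therefore sum to
zero, contradicting \eqref{eq:hyperplane}.
\end{proof}

\subsection{The case where $C_0$ is not regular}

We show that in this case $N=4$. Then $L_R$ is a tetrahedron and $k=d-3$, as
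allowed in Theorem~\ref{res:structure}~(ii).

\begin{proposition}
If $\Gamma_R$ contains a triangle, then $C_0$ is regular.
\end{proposition}

\begin{proof}
By Proposition~\ref{res:ball}~(iii) the triangle is a face of $L_R$, so it
belongs to some $(k+2)$-face $D$. Put $\rho_D:=\sqrt{h^2-h(D)^2}$. For
$F\subset C\subset D$, the inner normal of $F$ in $C$ forms the angle
$\delta_C:=\arccos(\rho_C/\rho_D)$ with $c(D)-c(F)$. By
Proposition~\ref{res:small}, $\delta_C\le\delta_0:=\arccos(\rho_0/\rho_D)$. Hence
every dihedral angle of $D$ is at most $2\delta_0$, and the angle between two
small facets equals $2\delta_0$.

The polygon of $D$ at $R$ is an equilateral spherical triangle with sides shorter
than $\pi/2$. By \eqref{eq:isosceles} its angles $2\delta_0$ are acute. So $D$ is
acute, and therefore a simplex. Then all its facets are small and all its
dihedral angles are equal, so $D$ is regular. Its facets have the same dihedral
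angles as $C_0$.
\end{proof}

Thus $\Gamma_R$ has neither a triangle nor three pairwise non-adjacent vertices.
It is well known that then $N\le5$, and that $\Gamma_R$ is a 5-cycle if $N=5$.

\begin{proposition}
$\Gamma_R$ is not a 5-cycle.
\end{proposition}

\begin{proof}
Suppose it is. Then the same holds for all tight faces.

\emph{Step 1: the link.}
By $k$-transitivity, all vertices of $L_R$ lie in the same number of edges of
$L_R$. This is false for both 3-polytopes with five vertices, so $L_R$ is a
4-simplex. Its five edges belonging to large faces form a second 5-cycle. The two
lengths of these edges at a vertex are the same at every vertex, and two
different lengths cannot alternate along an odd cycle. So $L_R$ has just two edge
lengths $\ell_1<\ell_2$, and they do not depend on the tight face $R$.

The triangles of $L_R$ have sides $(\ell_1,\ell_1,\ell_2)$ or
$(\ell_1,\ell_2,\ell_2)$. Their squared circumradii are
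$\ell_1^4/(4\ell_1^2-\ell_2^2)$ and $\ell_2^4/(4\ell_2^2-\ell_1^2)$. If these
were equal, then $\lambda:=\ell_2^2/\ell_1^2$ would satisfy
$(\lambda-1)(\lambda^2-3\lambda+1)=0$, and $\ell_2/\ell_1$ would be the golden
ratio. The vertices of $L_R$ would then have the distances of a plane regular
pentagon, which is impossible for a 4-simplex. So the two circumradii differ.

\emph{Step 2: three large facets.}
Let $D$ belong to a triangle $(\ell_1,\ell_1,\ell_2)$. For any tight
$R\subset D$, the unit vectors $u_F$ with $F\subset D$ satisfy
$\ip{u_F}{c(D)-c(R)}=r$. So they lie on a circle of squared radius
$1-r^2/(h(R)^2-h(D)^2)$, which does not depend on $R$. By Step~1, \emph{every}
tight face of $D$ lies in exactly two small facets and one large facet of $D$.

Fix a small facet $C$ of $D$. For vertices $v\ne w$ of $C$, let $F_v$ be the
facet of $C$ opposite to $v$, let $C_v$ be the other facet of $D$ at $F_v$, and
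put $R_{vw}:=F_v\cap F_w$. The pairs $vw$ with $R_{vw}$ tight form a regular
graph of positive degree on the $k+2\ge5$ vertices of $C$. For each such pair,
exactly one of $C_v$ and $C_w$ is large. Hence exactly half of the $C_v$ are
large, and this is at least three.

If $C_v$ is large, the dihedral angle of $D$ at $F_v$ is a base angle of the
isosceles polygon of $D$ at a tight face $R_{vw}$. The legs of this polygon are
shorter than $\pi/2$. By \eqref{eq:isosceles} the angle is acute, and its value
$\varphi$ does not depend on $v$.

\emph{Step 3: a contradiction.}
Let $C_v$, $C_w$ and $C_{w'}$ be large. By \eqref{eq:sum} we have
$\gamma(R_{vw})+\gamma(R_{vw'})<1$, so we may assume that $R:=R_{vw}$ satisfies
$\gamma(R)<1/2$. With Proposition~\ref{res:large} this gives
\[
r_R^2<3\rho_0^2<3r^2\le\rho_{C_v}^2,
\]
and so $\theta(R,C_v)>\pi/2$. In the polygon of $D$ at $R$, the side belonging to
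$C$ has the angle $\varphi$ at both ends. By convexity, the polygon is contained
in the isosceles spherical triangle over this side with base angles $\varphi$.
The legs of that triangle are shorter than $\pi/2$ by \eqref{eq:isosceles}. But
one of them contains the side of length $\theta(R,C_v)$.
\end{proof}

\subsection{The case where $C_0$ is regular}

Now all $(k-1)$-faces are tight and all edges of $P$ have the same length, which
we scale to $\sqrt2$. Being vertex-transitive, $P$ is inscribed. By
Proposition~\ref{res:ball}, non-adjacent vertices of $P$ have distance at least
$2$, and every clique of the edge-graph spans a face. So $\Gamma_R$ is the graph
induced on the common neighbors of the vertices of $R$.

If $u,u'$ are non-adjacent in $\Gamma_R$, then each of the other $N-2$ vertices
is adjacent to at least one of them, by Proposition~\ref{res:graph}. So their
number of common neighbors in $\Gamma_R$ is
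\[
\mu:=2m+2-N.
\]
This number depends neither on $R$ nor on $u,u'$.

\begin{proposition}\label{res:cross}
Any two vertices $u,u'$ of $P$ at distance $2$, together with their common
neighbors in $P$, span a face that is a regular cross-polytope of dimension
$k+1+\mu/2$.
\end{proposition}

\begin{proof}
Let $z$ be the midpoint of $u$ and $u'$. Every other vertex $v$ satisfies
\[
\|v-z\|^2=\tfrac12\bigl(\|v-u\|^2+\|v-u'\|^2\bigr)-1\ge1,
\]
with equality exactly for the common neighbors. By
Proposition~\ref{res:ball}~(i), these span a face together with $u$ and $u'$.
Seen from $z$, its vertices are unit vectors with mutual distances $\sqrt2$ or at
least $2$. So any two of them are orthogonal or antipodal.

Say that the common neighbors consist of $p$ antipodal pairs and $s$ unpaired
vertices. The face is then an $s$-fold pyramid over a cross-polytope of dimension
$p+1$, which is itself a face of $P$. Since $u$ and $u'$ are not adjacent, and
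all faces of dimension at most $k$ are simplices, we have $p\ge k$.

Let $R$ be spanned by $i$ vertices from distinct pairs and by $k-i$ unpaired
vertices. Counting the common neighbors of $u$ and $u'$ in $\Gamma_R$ gives
\[
\mu=2(p-i)+s-(k-i).
\]
If $s>0$, then both $i=k$ and $i=k-1$ are possible, and they give different
values. Hence $s=0$ and $\mu=2(p-k)$.
\end{proof}

If $P$ is a simplex, it is regular and we are done. Otherwise let $t\ge k+1$ be
the least dimension of a face that is not a simplex. By
Proposition~\ref{res:mirror} all $t$-faces are regular. So those that are not
simplices are cross-polytopes or, if $t=4$, possibly 600-cells. If $t=d$, then
$P$ is a regular cross-polytope, because $d\ge6$. We may thus assume $t<d$.

Suppose that some $t$-face is a cross-polytope. It is then a face of the
cross-polytope that Proposition~\ref{res:cross} assigns to two of its antipodal
vertices. The proper faces of the latter are simplices, so the two coincide, and
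\begin{equation}\label{eq:t}
t=k+1+\mu/2.
\end{equation}

\subsection{The case $t=4$}

Here $k=3$. Let $C$ be a large face and $R\subset C$. The ends of the edge of
$L_R$ belonging to $C$ are non-adjacent in $\Gamma_R$. If $C$ is a
cross-polytope, then $\mu=0$ by \eqref{eq:t}. If $C$ is a 600-cell, then
$\theta(R,C)>164^\circ>2\arccos(1/4)$ by \cite[Table~I]{coxeter1973}. So the two
ends have no common neighbor in $\Gamma_R$, and again $\mu=0$.

Hence $N=2m+2$. By \eqref{eq:hyperplane} and Proposition~\ref{res:graph},
\[
0<\Bigl\|\sum_{F\supset R}u_F\Bigr\|^2
\le N\Bigl(1+\frac m4-\frac{m+1}2\Bigr)=\frac{N(2-m)}4.
\]
So $m=1$ and $N=4$. Once more $L_R$ is a tetrahedron and $k=d-3$.

\subsection{The case $t\ge5$}

It remains to show that in this case $P$ is exceptional. Let $\beta$ be a
$t$-face that is a cross-polytope. Choose new coordinates in which its vertices
are $\pm e_1,\dots,\pm e_t$. Its facets are
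$\Phi_\eps:=\conv\{\eps_1e_1,\dots,\eps_te_t\}$ for
$\eps\in\{\pm1\}^t\subset\RR^t$. The sign vectors split into two \emph{parity
classes} according to the product of their entries.

\begin{proposition}\label{res:star}
There are a parity class $\Pi$ and vectors $\xi_1,\dots,\xi_q\perp\RR^t$, one for
each $(t+1)$-face $E_l\supset\beta$, with the following properties.
\begin{myenumerate}
\item For $\eps\in\Pi$, the facet of $E_l$ that meets $\beta$ in $\Phi_\eps$ is a
simplex with apex $\eps/2+\xi_l$.
\item For $\eps\notin\Pi$, this facet is a cross-polytope. Its vertices outside
$\beta$ are the points $\eps'/2+\xi_l$, where $\eps'$ differs from $\eps$ in one
sign.
\item $\|\xi_l\|^2=2-t/4$, and $\ip{\xi_l}{\xi_{l'}}=1-t/4$ for $l\ne l'$.
\item $q=d-t$, and $(t,d)\in\{(5,6),(5,7),(5,8),(6,7),(7,8)\}$.
\end{myenumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a single face.}
Let $E\supset\beta$ be a $(t+1)$-face and let $T$ be a $(t-2)$-face of $\beta$.
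The facets of $E$ are regular simplices and cross-polytopes, with dihedral angles
$\arccos(1/t)>78^\circ$ and $\arccos(2/t-1)>126^\circ$, respectively. The angles
around $T$ sum to less than $360^\circ$. Hence $T$ lies in exactly three facets
of $E$, and they are not all cross-polytopes.

The three $(t-1)$-faces of $E$ around $T$ arise from $T$ by adding a vertex $u$,
$u'$ or $w$, where $u$ and $u'$ are antipodal in $\beta$ and $w\notin\beta$. By
Proposition~\ref{res:cross} and \eqref{eq:t}, all common neighbors of $u$ and
$u'$ lie in $\beta$. So the two facets other than $\beta$ are not both simplices.
One of them is therefore a simplex, say the one containing $u$ and $w$. The other
is a cross-polytope, in which $u'$ and $w$ are antipodal.

Thus simplices and cross-polytopes alternate on adjacent facets of $\beta$, and
the simplices sit on one parity class. The apex $w$ over $\Phi_\eps$ satisfies
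$\|w-\eps_ie_i\|^2=2$ and $\|w+\eps_ie_i\|^2=4$ for all $i$. This gives
$w=\eps/2+\xi$ with $\xi\perp\RR^t$ and $\|\xi\|^2=2-t/4$. The vector $\xi$ is an
inner normal of $\beta$ in $E$, so it does not depend on $\eps$. This proves (i)
and (ii), with a parity class that might still depend on $E$.

\emph{Step 2: two faces.}
The vectors $\xi_l$ span the extreme rays of a pointed cone of dimension $d-t$.
So two distinct ones $\xi,\xi'$ are not antipodal, and
\[
0<\|\xi-\xi'\|^2<4(2-t/4)\le3.
\]
Recall that squared distances between vertices of $P$ are $2$ or at least $4$.

Suppose that $\xi$ and $\xi'$ come with opposite parity classes. Two apexes whose
sign vectors differ in one place have squared distance $1+\|\xi-\xi'\|^2$, which
forces $\|\xi-\xi'\|^2=1$. Now take apexes $w=\eps/2+\xi$ and $w'=\eps'/2+\xi'$
whose sign vectors differ exactly in the first three places. They have distance
$2$. Consider the $t-3$ vertices $\eps_ie_i$ with $i\ge4$, and the three vertices
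$\eta/2+\xi$, where $\eta$ arises from $\eps'$ by changing one of the first three
signs. These are $t$ pairwise adjacent common neighbors of $w$ and $w'$. But by
Proposition~\ref{res:cross} and \eqref{eq:t}, the common neighbors form a
cross-polytope of dimension $t-1$, which has no such clique.

So the parity classes agree. Two apexes over the same facet then show that
$\|\xi-\xi'\|^2=2$, which is (iii).

\emph{Step 3: the dimension.}
By (iii), the Gram matrix of the $\xi_l$ has the eigenvalue $1$ with multiplicity
$q-1$, and the eigenvalue
\[
1-q(t/4-1)=\|\xi_1+\dots+\xi_q\|^2/q.
\]
This is positive because the cone is pointed. Hence the $\xi_l$ are linearly
independent, so $q=d-t$, and $q(t-4)<4$. This proves (iv).
\end{proof}

By Observation~\ref{res:GE}, each exceptional polytope $a_{b1}$ satisfies the
assumptions of this subsection with $k=3$ and $t=a+3$. The five of them realize
the five pairs in (iv). Let $Q$ be the one with the same $(t,d)$ as $P$, scaled
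to edge length $\sqrt2$.

\begin{proposition}
$P$ is congruent to $Q$.
\end{proposition}

\begin{proof}
Say that $P$ and $Q$ \emph{agree at} a $t$-dimensional cross-polytope if it is a
face of both, with the same parity class and the same set of vectors $\xi_l$. By
Proposition~\ref{res:star} we can move $Q$ so that they agree at $\beta$. In the
coordinates above, the circumcenter $o$ of either polytope satisfies
$o\perp\RR^t$ and $\ip{o}{\xi_l}=1/2$ for all $l$. So the two circumcenters
coincide, and $o$ is a positive multiple of $\xi_1+\dots+\xi_q$.

Let $\beta'$ be a neighbor of $\beta$ in $Q$, in the sense of
Observation~\ref{res:GE}~(iii). By Proposition~\ref{res:star}~(ii) it is also a
face of $P$. In both polytopes, $\beta$ and $\beta'$ lie in a $(t+1)$-face with
affine hull $\aff(\beta\cup\beta')$. These two faces lie on the same side of
$\beta'$, so they contribute the same vector $\xi'$ at $\beta'$. They also give
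the same parity class, namely the one that does not contain the facet
$\beta\cap\beta'$.

Each of the remaining $q-1$ vectors at $\beta'$ lies in the $q$-dimensional
normal space of $\beta'$. It has a prescribed norm, and prescribed inner products
with $\xi'$ and with the vector from the center of $\beta'$ to $o$. For $q\ge2$
these two vectors are linearly independent, because the second is a positive
multiple of the sum of all $q$ vectors. As $q\le3$, there are at most $q-1$
solutions. Hence $P$ and $Q$ agree at $\beta'$.

By Observation~\ref{res:GE}~(iii) they agree at every $t$-dimensional
cross-polytope of $Q$. In particular, every vertex of $Q$ is a vertex of $P$, and
$Q\subseteq P$. Conversely, consider a facet of $Q$. If it is a simplex, its
vertices form a clique of $P$, so it is a facet of $P$. Otherwise it contains a
$t$-dimensional cross-polytope, at which $P$ and $Q$ have the same tangent cone.
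In both cases its hyperplane supports $P$. Therefore $P\subseteq Q$.
\end{proof}

This completes the proof of Theorem~\ref{res:structure}.

\section{Conclusions and open questions}

We have decided for every $d$ and $k$ whether transitivity on $k$-faces forces
transitivity on vertices, and we have listed all counterexamples with $k\le d-4$.
For $k\ge d-3$ there are counterexamples in every dimension $d\ge5$.
Theorem~\ref{res:vertex_or_facet} shows that all of them are facet-transitive,
but we have not classified them. For $k=d-3$ this amounts, by polarity, to
finding the 2-transitive polytopes that are not facet-transitive.

\begin{question}
For $d\ge9$, is the polar of the demicube the only $(d-3)$-transitive
$d$-polytope that is not vertex-transitive?
\end{question}

Proposition~\ref{res:large} still holds for $k=2$. However, it only gives the
bound $-1/3$ in place of $-1/2$ in Proposition~\ref{res:graph}, and so it no
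longer excludes three pairwise non-adjacent vertices.

Our arguments are metric from the start. They say nothing about automorphisms of
the face lattice that are not induced by isometries.

\begin{question}
If the automorphism group of the face lattice of a convex polytope is transitive
on the $k$-faces for some $k$, must it be transitive on the vertices or on the
facets?
\end{question}

\appendix
\section{}

\subsection{Geometry}

The facts in this appendix are standard. The first is the empty sphere argument
from the theory of Delaunay and Gabriel graphs.

\begin{proposition}\label{res:ball}
Let $Q$ be an inscribed polytope, and let $\ell$ be the least distance between
two of its vertices.
\begin{myenumerate}
\item If a ball has no vertex of $Q$ in its interior, then the vertices on its
boundary form the vertex set of a face.
\item Two vertices that do not form an edge have distance at least
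$\sqrt2\,\ell$. In particular, $\ell$ is the length of a shortest edge.
\item Any set of vertices with all mutual distances equal to $\ell$ is the vertex
set of a face.
\end{myenumerate}
\end{proposition}

\begin{proof}
On the circumsphere of $Q$, the squared distance from a fixed point agrees with
an affine function. This gives (i).

If $u$ and $u'$ do not form an edge, then by (i) the closed ball with diameter
$\conv\{u,u'\}$ contains a third vertex $v$. Hence
$\|u-u'\|^2\ge\|u-v\|^2+\|u'-v\|^2\ge2\ell^2$.

The vertices in (iii) form a regular simplex, say with center $z$ and
circumradius $\varrho$, where $\varrho^2<\ell^2/2$. The mean squared distance of
any other vertex $v$ from them is $\|v-z\|^2+\varrho^2\ge\ell^2$. So
$\|v-z\|>\varrho$, and (i) applies.
\end{proof}

\begin{proposition}\label{res:cyclic}
The interior angles $\alpha_i$ of an inscribed polygon with at least four
vertices satisfy $\sum_i\cos\alpha_i\le0$.
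\end{proposition}

\begin{proof}
The angle $\pi-\alpha_i$ is half of the arc from vertex $i-1$ through vertex $i$
to vertex $i+1$. The arcs for $i$ and $i+2$ do not overlap, so
$\alpha_i+\alpha_{i+2}\ge\pi$ and $\cos\alpha_i+\cos\alpha_{i+2}\le0$. Sum over
$i$.
\end{proof}

\begin{proposition}\label{res:mirror}
Let $Q$ be a full-dimensional polytope, and let $z$ be a point outside the
hyperplanes of its facets. Suppose that any two adjacent facets are exchanged by
the reflection in the hyperplane through $z$ and their common ridge. Then these
reflections generate a group of symmetries of $Q$ that is transitive on the
facets. In particular, an inscribed polytope whose facets are regular simplices
is regular.
\end{proposition}

\begin{proof}
Fix a facet $A$, and let $W$ be generated by the reflections $s$ at the ridges of
$A$. If $w\in W$ and $wA$ is a facet, then the facets adjacent to $wA$ are the
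polytopes $wsA$. By induction and by the connectivity of the dual graph, the
facets of $Q$ are exactly the $wA$ with $w\in W$.

For the last claim let $z$ be the circumcenter. The facets are congruent, so they
all have the same distance from $z$, attained at their centers. This distance is
positive, and the hypothesis holds. Each symmetry of $A$ extends to an isometry
that fixes $z$ and normalizes $W$, hence to a symmetry of $Q$. So $Q$ is
flag-transitive.
\end{proof}

\subsection{Formulas}

If the facets $F$ and $F'$ of a $(k+1)$-simplex $K$ meet in $R$ at the dihedral
angle $\theta$, then
\begin{equation}\label{eq:volume}
\sin\theta=\frac{k+1}{k}\cdot\frac{\vol K\,\vol R}{\vol F\,\vol F'}.
\end{equation}
Indeed, the height of $K$ over $F$ is $\sin\theta$ times the height of $F'$ over
$R$.

In an isosceles spherical triangle with base $x$, legs $x'$ and base angles
$\varphi$, Napier's rule gives
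\begin{equation}\label{eq:isosceles}
\sin(x')\cos(\varphi)=\cos(x')\tan(x/2).
\end{equation}
In particular, the legs are shorter than $\pi/2$ if and only if the base angles
are acute.

\end{document}
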